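\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\title{\bf Sidon sets and the number of harmonic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\noindent \bf Proof:}}{\hfill$\Box$\bigskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\def\Cd{\CC^d}
\def\cX{\mathcal{X}}
\def\cB{\mathcal{B}}
\def\id{{\rm id}}
\let\go\omega
\let\gep\epsilon
\let\gs\sigma

\begin{document}

\maketitle

\begin{abstract}
Let $h_{n,d}$ count the {\it cyclic harmonic frames} of $n$ distinct vectors
for $\Cd$, up to unitary equivalence. Marshall and Waldron used Laurent's
theorem on equations in roots of unity to prove that, for fixed $d\ge2$,
$$ h_{n,d}=\frac{n^d}{d!\,\varphi(n)}\prod_{p|n}(1-p^{-d})
\bigl(1+O_\gep(n^{-1+\gep})\bigr), \qquad n\to\infty. $$
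We give a short elementary proof. Its main step is that, if the frequencies of
a harmonic frame have distinct differences, then any unitary matrix taking it
to another harmonic frame is monomial. This needs only the linear independence
of characters. The same argument counts the frames up to projective unitary
equivalence.
\end{abstract}

\bigskip
\noindent {\bf AMS (MOS) Subject Classifications:}
primary 42C15, secondary 05A16, 11B75, 20C15.

\vskip .5 truecm
\hrule

\section{Introduction}

Deleting all but $d$ rows of the $n\times n$ Fourier matrix leaves $n$ columns
which form a tight frame for $\Cd$, called a {\it cyclic harmonic frame}.
Such frames are used to protect signals against erasures \cite{GKK01}, and they
are the tight frames which are orbits of a cyclic group \cite{EB03}, \cite{VW05}.
This paper gives a simple proof of the asymptotic formula for their number
$h_{n,d}$ (Theorem \ref{main}).

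The computations of Hay and Waldron \cite{HW06} led to the conjecture that
$h_{n,d}$ grows like $n^{d-1}$. Hirn \cite{H10} found the exact number for $n$
prime. For general $n$ there is an obstacle. Multiplying the row indices
(frequencies) by a unit of $\ZZ_n$ gives an equivalent frame, but there are
also {\it exceptional} equivalences, which do not arise in this way \cite{CW11}.

Marshall and Waldron \cite{MW16} proved Theorem \ref{main} by showing that these
are rare. They compare inner products in two equivalent frames, which gives a
vanishing sum of $2d$ roots of unity. They then apply Laurent's theorem
\cite{L84}, analyse the torsion cosets that it produces, and finish with
Burnside counting. Vanishing sums can also be studied by the cyclotomic methods
of Mann \cite{M65}, as is done for a related problem on circulant matrices in
\cite{WZ07}.

Our proof does not involve vanishing sums at all, because we examine the unitary
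matrix in place of the inner products. The steps are
\begin{itemize}
\item Every entry of every vector in a harmonic frame has modulus $1$.
\item If the frequencies have distinct differences (a {\it Sidon set}), this
forces the unitary matrix to be monomial, and so the equivalence is not exceptional.
\item The Sidon condition fails only on the solutions of at most $d^4$ linear congruences.
\item Almost all equivalence classes then have the same size, and we divide by it.
\end{itemize}

The expansion of $|f|^2$ for a function $f$ with Sidon spectrum, on which the
second step rests, is classical (see \cite{R60}), and is used for phase
retrieval in \cite{CPT22}. A similar condition is known to restrict the
automorphisms of abelian Cayley graphs \cite{BFSX98}. We have not seen it
applied to the equivalence of harmonic frames. From \cite{MW16} we keep the
plan of discarding a small set of frames and counting the rest, but none of
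the results of that paper are assumed.

After the definitions and the statement in \S\ref{basics}--\S\ref{statement},
the whole proof is in \S\ref{sidon}--\S\ref{counting}. The remaining sections
are not needed for it: \S\ref{examples} has two examples, and
\S\ref{projective} treats projective unitary equivalence.

\section{Harmonic frames}
\label{basics}

Vectors $(v_t)$ form a {\bf tight frame} for $\Cd$ if $\sum_t v_tv_t^*$ is a
positive multiple of the identity. Frames $(v_t)$ and $(w_t)$ are
{\bf unitarily equivalent} if
\begin{equation}
\label{equiv}
w_{\gs(t)}=Uv_t, \qquad\forall t,
\end{equation}
for some unitary matrix $U$ and some bijection $\gs$ of the indices.

Let $\go:=e^{2\pi i/n}$. A tuple $x=(x_1,\ldots,x_d)\in\ZZ_n^d$ with distinct
entries gives the {\bf cyclic harmonic frame}
$$ \Phi_x:=(v_t)_{t\in\ZZ_n}, \qquad v_t:=(\go^{tx_1},\ldots,\go^{tx_d})\in\Cd. $$
Up to scaling and unitary equivalence, these are exactly the tight frames which
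are orbits of a unitary action of $\ZZ_n$. Indeed, in a suitable orthonormal
basis any such orbit has the form $(c_j\go^{tx_j})_{j=1}^d$, $t\in\ZZ_n$, with
$c_j\ge0$, and it is tight precisely when the $c_j$ are equal and positive and
the $x_j$ are distinct.

Let $\cX\subset\ZZ_n^d$ be the set of tuples whose entries (distinct or not)
generate $\ZZ_n$. Equivalently, $x\in\cX$ if and only if
\begin{equation}
\label{free}
ax=bx \quad\Longrightarrow\quad a=b, \qquad \forall a,b\in\ZZ_n.
\end{equation}
Thus $\Phi_x$ has $n$ distinct vectors exactly when $x\in\cX$. For such a frame,
we write $[x]$ for the set of all $y\in\cX$ with distinct entries for which
$\Phi_y$ is unitarily equivalent to $\Phi_x$.

For a unit $a\in\ZZ_n^*$ and a permutation $\pi\in S_d$, put
$$ ax_\pi:=(ax_{\pi1},\ldots,ax_{\pi d}). $$
These tuples are said to be {\bf multiplicatively equivalent} to $x$. They all
lie in $[x]$, since $a$ reindexes the vectors and $\pi$ permutes the
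coordinates. If $[x]$ contains any other tuple, then $\Phi_x$ is
{\bf exceptional}.

\section{The number of cyclic harmonic frames}
\label{statement}

The number of classes $[x]$ is denoted by $h_{n,d}$. We regard $d$ as fixed,
and allow implied constants to depend on it. As usual, $\varphi$ is Euler's
function and $p$ denotes a prime.

\begin{theorem}[{\cite[Theorem 3.1]{MW16}}]
\label{main}
We have $h_{n,1}=1$ for every $n$. For $d\ge2$ and any $\gep>0$,
\begin{equation}
\label{asymp}
h_{n,d}=\frac{n^d}{d!\,\varphi(n)}\prod_{p|n}(1-p^{-d})
\bigl(1+O_\gep(n^{-1+\gep})\bigr), \qquad n\to\infty.
\end{equation}
\end{theorem}

For $d=1$ the set $\cX=\ZZ_n^*$ is a single class, and so we suppose from now on
that $d\ge2$. The proof has two parts:
\begin{enumerate}
\item Sidon tuples do not give exceptional frames (Lemma \ref{rigid}), and
almost all tuples are Sidon (Lemma \ref{sidoncount}).
\item For almost all $x$, the $d!\,\varphi(n)$ tuples $ax_\pi$ are distinct
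(Lemma \ref{symcount}). Hence $h_{n,d}$ is close to $|\cX|/(d!\,\varphi(n))$.
\end{enumerate}

\section{Sidon sets and exceptional cyclic frames}
\label{sidon}

We call $x\in\ZZ_n^d$ {\bf Sidon} if the $d(d-1)$ differences $x_i-x_j$,
$i\ne j$, are distinct. They are then nonzero, since $x_i-x_j\ne x_j-x_i$.
In particular, $x$ has distinct entries.

\begin{lemma}
\label{rigid}
If $x\in\cX$ is Sidon, then $[x]=\{ax_\pi: a\in\ZZ_n^*,\ \pi\in S_d\}$.
\end{lemma}

\begin{proof}
Let $y\in[x]$. With $U=[u_{kj}]$, the $k$--th coordinate of (\ref{equiv}) is
\begin{equation}
\label{row}
\go^{\gs(t)y_k}=\sum_j u_{kj}\,\go^{tx_j}, \qquad\forall t\in\ZZ_n.
\end{equation}
Taking the squared modulus of both sides gives
$$ 1=\sum_j|u_{kj}|^2+\sum_{i\ne j}u_{ki}\overline{u_{kj}}\,\go^{t(x_i-x_j)},
\qquad\forall t\in\ZZ_n. $$
The characters $t\mapsto\go^{t(x_i-x_j)}$, $i\ne j$, are distinct and
nontrivial, and distinct characters are linearly independent. Hence
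$u_{ki}\overline{u_{kj}}=0$ for $i\ne j$, i.e., each row of $U$ has at most one
nonzero entry. As $U$ is invertible, there is a $\pi\in S_d$ for which
(\ref{row}) reads
$$ \go^{\gs(t)y_k}=u_{k,\pi k}\,\go^{tx_{\pi k}}. $$
Dividing the case $t=1$ by the case $t=0$ gives $by=x_\pi$, where
$b:=\gs(1)-\gs(0)$. The entries of $x$ generate $\ZZ_n$ and are multiples
of $b$, so $b$ is a unit, and $y=b^{-1}x_\pi$.
\end{proof}

\begin{lemma}
\label{sidoncount}
At most $d^4n^{d-1}$ tuples in $\ZZ_n^d$ are not Sidon.
\end{lemma}

\begin{proof}
Such a tuple satisfies one of at most $d^4/2$ equations $x_i-x_j=x_k-x_\ell$,
where $i\ne j$, $k\ne\ell$ and $(i,j)\ne(k,\ell)$. After collecting terms, some
variable has coefficient $\pm1$ or $\pm2$. The other variables leave at most
two values for it, so each equation has at most $2n^{d-1}$ solutions.
\end{proof}

\section{Counting the cyclic harmonic frames}
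\label{counting}

We call $x\in\cX$ {\bf symmetric} if $ax=x_\pi$ for some $a\in\ZZ_n^*$ and some
$\pi\ne\id$. If $x$ is not symmetric, then the $d!\,\varphi(n)$ tuples $ax_\pi$
are distinct: $ax_\pi=bx_\rho$ gives $b^{-1}ax=x_{\rho\pi^{-1}}$, so that
$\rho=\pi$, and then $a=b$ by (\ref{free}).

\begin{lemma}
\label{symcount}
The number of symmetric tuples is $O_\gep(n^{d-1+\gep})$.
\end{lemma}

\begin{proof}
For given $a$ and $\pi\ne\id$, the equation $ax=x_\pi$ expresses one entry of
$x$ in terms of another, so it has at most $n^{d-1}$ solutions. Put $m:=d!$.
If there is a solution $x\in\cX$, then $a^mx=x_{\pi^m}=x$, and so $a^m=1$ by
(\ref{free}). It therefore suffices to show that $O_\gep(n^\gep)$ units
satisfy $a^m=1$.

If $n$ has $\nu$ distinct prime factors, then $\ZZ_n^*$ is a product of at most
$\nu+1$ cyclic groups, so there are at most $m^{\nu+1}$ such units. Since
$m\le p^\gep$ for all but finitely many primes, we have
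$m^\nu=\prod_{p|n}m=O_\gep(n^\gep)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Give $x\in\cX$ the weight $W(x):=\varphi(n)/|[x]|$ if its entries are distinct,
and $W(x):=0$ otherwise. Each class has total weight $\varphi(n)$, so
$$ \varphi(n)\,h_{n,d}=\sum_{x\in\cX}W(x). $$
By (\ref{free}), a class $[x]$ contains $\varphi(n)$ distinct tuples $ax$, and so
$0\le W(x)\le1$ always. Let $\cB\subset\cX$ consist of the tuples which are
symmetric or not Sidon. For $x\notin\cB$, Lemma \ref{rigid} gives
$|[x]|=d!\,\varphi(n)$, i.e., $W(x)=1/d!$. Hence, by Lemmas \ref{sidoncount}
and \ref{symcount},
\begin{equation}
\label{error}
\Bigl|\,\varphi(n)\,h_{n,d}-\frac{|\cX|}{d!}\Bigr|\le|\cB|=O_\gep(n^{d-1+\gep}).
\end{equation}
A tuple lies in $\cX$ exactly when it is nonzero modulo each $p|n$, so the
Chinese Remainder Theorem gives
$$ |\cX|=n^d\prod_{p|n}(1-p^{-d})\ge n^d\prod_{k\ge2}(1-k^{-2})=\frac{n^d}{2}. $$
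Dividing (\ref{error}) by $|\cX|/d!$ now gives (\ref{asymp}).
\hfill$\Box$

\section{Some examples}
\label{examples}

The first example shows that the Sidon condition cannot be omitted from
Lemma \ref{rigid}.

\begin{example}
Let $n=8$, $x=(1,5,2)$ and $y=(1,5,6)$, an exceptional pair listed in
\cite{MW16}. The multiples of $\{1,2,5\}$ by units are itself and $\{3,6,7\}$,
so $x$ and $y$ are not multiplicatively equivalent. However, the repeated
difference $1-5=5-1$ allows (\ref{equiv}) to hold with
$$ U=\frac12\begin{bmatrix}1+i&1-i&0\\ 1-i&1+i&0\\ 0&0&2\end{bmatrix}, \qquad
\gs(t)=\begin{cases}t,& t\ {\rm even};\\ t+2,& t\ {\rm odd}.\end{cases} $$
\end{example}

The second shows that the factor $n^\gep$ cannot be omitted from (\ref{asymp}).

\begin{example}
Let $d=2$. A pair in $\cX$ with distinct entries which is not Sidon has the form
$(c,c+\frac n2)$, with $c$ a unit modulo $\frac n2$. Since $c$ is congruent
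modulo $\frac n2$ to a unit of $\ZZ_n$, the pair is multiplicatively equivalent
to $(1,1+\frac n2)$. By Lemma \ref{rigid}, there are therefore no exceptional
frames, as was shown in \cite{CW11}.

The group $\ZZ_n^*$ has $\psi(n):=n\prod_{p|n}(1+\frac1p)$ orbits on $\cX$.
Those fixed by swapping the entries are the orbits of $(1,a)$ with $a^2=1$.
If there are $r(n)$ such $a$, then discarding the orbit of $(1,1)$ leaves
$$ h_{n,2}=\tfrac12\bigl(\psi(n)+r(n)\bigr)-1. $$
For $n$ odd with $\nu$ distinct prime factors, $r(n)=2^\nu$ and
$\psi(n)\le(\frac43)^\nu n$. Thus the relative error $(r(n)-2)/\psi(n)$ in
(\ref{asymp}) is not $O(n^{-1})$.
\end{example}

\section{Projective unitary equivalence of harmonic frames}
\label{projective}

Frames are {\bf projectively unitarily equivalent} if (\ref{equiv}) holds with
$Uv_t$ replaced by $c_tUv_t$, where $|c_t|=1$. The tuples $ax_\pi+b$, with
$b\in\ZZ_n$ added to each entry, give frames which are equivalent to $\Phi_x$
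in this sense \cite{CW16}. For $d\ge4$, the order of growth of the number of
these affine orbits is found in \cite{MW16}. Our method counts the projective
classes themselves.

\begin{theorem}
Let $q_{n,d}$ be the number of cyclic harmonic frames for $\Cd$ whose $n$
vectors lie on distinct lines, up to projective unitary equivalence.
For $d\ge3$ and any $\gep>0$,
$$ q_{n,d}=\frac{n^{d-1}}{d!\,\varphi(n)}\prod_{p|n}(1-p^{1-d})
\bigl(1+O_\gep(n^{-1+\gep})\bigr), \qquad n\to\infty. $$
\end{theorem}

\begin{proof}
The lines are distinct exactly when $x$ lies in the set $\cX'$ of tuples whose
differences generate $\ZZ_n$. Counting $x_1$ and $(x_j-x_1)_{j\ge2}$ separately
gives $|\cX'|=n^d\prod_{p|n}(1-p^{1-d})\ge n^d/2$. For $x\in\cX'$, the
$n\varphi(n)$ tuples $ax+b$ are distinct.

Suppose that $x\in\cX'$ is Sidon, and $\Phi_y$ is projectively unitarily
equivalent to $\Phi_x$. The scalars $c_t$ disappear on taking moduli, so $U$ is
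monomial, as in Lemma \ref{rigid}. Dividing $t=1$ by $t=0$ shows that
$sy_k-x_{\pi k}$ does not depend on $k$, where $s:=\gs(1)-\gs(0)$. The
differences of $x$ are then multiples of $s$, so $s$ is a unit, and $y$ has the
form $ax_\pi+b$.

Next, suppose that $x\in\cX'$ satisfies $ax+b=x_\pi$ with $\pi\ne\id$. Then
$a(x_i-x_j)=x_{\pi i}-x_{\pi j}$ for all $i,j$, and so $a^{d!}=1$. Choosing
$i\ne\pi i$ and $j\notin\{i,\pi i\}$, we see that $x_{\pi i}$ is determined by
$a$, $\pi$ and the other entries. As in Lemma \ref{symcount}, there are
$O_\gep(n^{d-1+\gep})$ such $x$.

Thus all but $O_\gep(n^{d-1+\gep})$ tuples in $\cX'$ lie in classes of size
$d!\,n\varphi(n)$, and every class has size at least $n\varphi(n)$. The proof of
(\ref{error}), with $\cX'$ and $n\varphi(n)$ in place of $\cX$ and $\varphi(n)$,
gives the result.
\end{proof}

\begin{thebibliography}{BFSX98}

\bibitem[BFSX98]{BFSX98}
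Y.-G. Baik, Y.-Q. Feng, H.-S. Sim, and M.-Y. Xu.
On the normality of Cayley graphs of abelian groups.
{\it Algebra Colloq.}, 5:297--304, 1998.

\bibitem[CPT22]{CPT22}
M. Christ, B. Pineau, and M. A. Taylor.
Examples of H\"older-stable phase retrieval.
arXiv:2205.00187, 2022.

\bibitem[CW11]{CW11}
T.-Y. Chien and S. Waldron.
A classification of the harmonic frames up to unitary equivalence.
{\it Appl. Comput. Harmon. Anal.}, 30:307--318, 2011.

\bibitem[CW16]{CW16}
T.-Y. Chien and S. Waldron.
A characterization of projective unitary equivalence of finite frames and applications.
{\it SIAM J. Discrete Math.}, 30:976--994, 2016.

\bibitem[EB03]{EB03}
Y. C. Eldar and H. B\"olcskei.
Geometrically uniform frames.
{\it IEEE Trans. Inform. Theory}, 49:993--1006, 2003.

\bibitem[GKK01]{GKK01}
V. K. Goyal, J. Kova\v{c}evi\'c, and J. A. Kelner.
Quantized frame expansions with erasures.
{\it Appl. Comput. Harmon. Anal.}, 10:203--233, 2001.

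\bibitem[Hir10]{H10}
M. J. Hirn.
The number of harmonic frames of prime order.
{\it Linear Algebra Appl.}, 432:1105--1125, 2010.

\bibitem[HW06]{HW06}
N. Hay and S. Waldron.
On computing all harmonic frames of $n$ vectors in $\Cd$.
{\it Appl. Comput. Harmon. Anal.}, 21:168--181, 2006.

\bibitem[Lau84]{L84}
M. Laurent.
\'Equations diophantiennes exponentielles.
{\it Invent. Math.}, 78:299--327, 1984.

\bibitem[Man65]{M65}
H. B. Mann.
On linear relations between roots of unity.
{\it Mathematika}, 12:107--117, 1965.

\bibitem[MW16]{MW16}
S. Marshall and S. Waldron.
On the number of harmonic frames.
arXiv:1611.07121, 2016.

\bibitem[Rud60]{R60}
W. Rudin.
Trigonometric series with gaps.
{\it J. Math. Mech.}, 9:203--227, 1960.

\bibitem[VW05]{VW05}
R. Vale and S. Waldron.
Tight frames and their symmetries.
{\it Constr. Approx.}, 21:83--112, 2005.

\bibitem[WZ07]{WZ07}
D. Wiedemann and M. E. Zieve.
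Equivalence of sparse circulants: the bipartite \'Ad\'am problem.
arXiv:0706.1567, 2007.

\end{thebibliography}

\end{document}
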